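\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\ba}{\mathbf a}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Sharp inequalities for bulk-surface systems]{Sharp Talenti and Faber--Krahn inequalities for bulk-surface cooperative systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study two optimisation problems for a population living in a domain and on its boundary, both considered by Gentile, Mazari-Fouquer and Prunier. First, in the ball, we prove a Talenti inequality for cap symmetrisation which allows two-way coupling and coefficients of any sign and size, provided only that the symmetrised system satisfies the maximum principle. We replace rigidity by a stability estimate, whose optimal exponent is $2$ in dimension $d\geq3$ and $3$ in the plane. Second, we solve the shape optimisation problem with constant growth rates: whenever the bulk is more favourable than the surface, the ball is the unique global minimiser of the principal eigenvalue, in every dimension and with a sharp remainder. Balls remain optimal when the bulk resources are optimised together with the domain.
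\end{abstract}

\maketitle

\section{Introduction}

\subsection{Scope of the paper}

Let $\Om\subset\R^d$, $d\geq2$, be a bounded Lipschitz open set with boundary $\Sigma$ and outer normal $\nu$. Consider two populations, one in $\Om$ with growth rate $f$ and one on $\Sigma$ with growth rate $g$, which exchange individuals at unit rate. Their survival is decided by the sign of the principal eigenvalue
\[
\Lambda_\Om(f,g)=\min\Big\{\mathcal Q(u,v):\ (u,v)\in W^{1,2}(\Om)\times W^{1,2}(\Sigma),\ \int_\Om u^2+\int_\Sigma v^2=1\Big\},
\]
where
\[
\mathcal Q(u,v)=\int_\Om\big(|\nabla u|^2-fu^2\big)+\int_\Sigma\big(|\nabla_\Sigma v|^2+(u-v)^2-gv^2\big).
\]
Following Bogosel, Giletti \& Tellini \cite{BGT}, Gentile, Mazari-Fouquer \& Prunier \cite{GMP} studied two questions about this model. We improve their results on both.

\begin{itemize}
\item \underline{The optimal control problem.} The main result of \cite{GMP}, its Theorem 1, compares the solution of a linear system in the ball with the solution for symmetrised data, and characterises equality of the $L^p$ norms for $1<p<\infty$. The system there is triangular, since the surface equation does not involve the bulk unknown. Its potentials have a sign, and the bulk potential is small. We remove these restrictions, treat all $1\leq p\leq\infty$, and prove stability with the best exponent.
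\item \underline{The shape optimisation problem.} For $f\equiv-c_i$ and $g\equiv c_b$, one minimises $\Lambda_\Om$ at fixed volume. There is no minimiser if $c_i>-c_b$ \cite[Theorem 3]{GMP}. The ball satisfies the second-order optimality condition if $d\leq5$ and $c_i+c_b$ is negative enough \cite[Theorem 4]{GMP}. Even local minimality was left open. We prove global minimality for all $d$ and all $c_i<-c_b$.
\end{itemize}

\subsection{Main results and methods}

We write $\B_r$ and $\Sp_r$ for the centred ball and sphere of radius $r$, with $\B=\B_1$ and $\Sp=\Sp_1$. The perimeter is $P$, and $\sigma=\mathcal H^{d-1}$.

\subsubsection{The optimal control problem: Talenti inequalities}

A bounded function on $\Sp_r$ is called \emph{symmetric} if it is a non-decreasing function of $x_1$. The \emph{cap symmetrisation} $h^\sharp$ of $h$ is the symmetric function equimeasurable with $h$. We write $h\preceq H$ if
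\[
\int_Kh^\sharp\leq\int_KH^\sharp\quad\text{for every cap }K=\Sp_r\cap\{x_1>t\}.
\]
For functions on the ball, these notions are applied sphere by sphere.

Let $\kappa\geq0$. A \emph{datum} is a list $\ba=(f,w,g,m_0,m_1,m_2)$ of bounded functions, with $f,m_1$ defined on $\B$ and the others on $\Sp$. The sources $f,w,g$ are non-negative and not all zero, and the coefficients $m_j$ are arbitrary. We consider
\begin{equation}\label{sys}
\begin{cases}
-\Delta u=m_1u+f&\text{in }\B,\\
\partial_\nu u=m_0u+v+w&\text{on }\Sp,\\
-\Delta_\Sigma v=m_2v+\kappa u+g&\text{on }\Sp.
\end{cases}
\end{equation}
Let $\ba^\sharp$ be obtained by symmetrising all six functions, and set
\[
Q_\ba(y,z)=\int_\B\big(|\nabla y|^2-m_1y^2\big)+\int_\Sp\big(|\nabla_\Sigma z|^2-m_0y^2-m_2z^2-2\sqrt\kappa\,yz\big).
\]
Our only assumption is that the symmetrised system has a positive principal eigenvalue:
\begin{equation}\label{H}\tag{H}
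Q_{\ba^\sharp}(y,z)>0\quad\text{for all non-zero }(y,z)\in W^{1,2}(\B)\times W^{1,2}(\Sp).
\end{equation}
The asymmetry of the datum and the stability exponent are
\[
\A=\min_{R\in SO(d)}\ \sum_{k\in\ba}\|k\circ R-k^\sharp\|_{L^1},\qquad
\gamma=\begin{cases}2&\text{if }d\geq3,\\3&\text{if }d=2.\end{cases}
\]
If $\kappa=0$ and $g\equiv0$, then $v\equiv0$ and $m_2$ plays no role. In that case it is left out of the sum.

\begin{theorem}[Sharp Talenti inequality]\label{T1}
Assume \eqref{H}. Then \eqref{sys} has a unique solution $(u,v)$ for $\ba$ and a unique solution $(U,V)$ for $\ba^\sharp$. They are continuous and non-negative, and $U,V$ are symmetric. Moreover:
\begin{enumerate}
\item[(i)] On every sphere $\Sp_r$, $0<r\leq1$, and on $\Sp$ respectively,
\begin{equation}\label{main}
u^\sharp+c\,\A^\gamma x_1\preceq U,\qquad v^\sharp+c\,\kappa\,\A^\gamma x_1\preceq V.
\end{equation}
The constant $c>0$ depends only on $d$, $\kappa$, an upper bound $L$ for the $L^\infty$ norms in $\ba$, and a positive lower bound for $\|f\|_{L^1}+\|w\|_{L^1}+\|g\|_{L^1}$ (for $\|g\|_{L^1}$ if $\kappa=0$ and $g\not\equiv0$).
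\item[(ii)] For every $1<p\leq\infty$ there is $c_p=c_p(\kappa,\ba^\sharp)>0$ such that
\begin{equation}\label{Lp}
\|U\|_{L^p(\B)}-\|u\|_{L^p(\B)}\geq c_p\,\A^\gamma.
\end{equation}
\item[(iii)] Inequality \eqref{Lp} also holds for $p=1$, unless $m_0$, $m_1$ and $\kappa m_2$ are all radial. In that case $\|u\|_{L^1(\B)}$ is unchanged when $f$ is rearranged on spheres, so there is no rigidity.
\item[(iv)] For each $d$ and $p$, the exponent $\gamma$ cannot be lowered in \eqref{Lp}, nor in \eqref{main}.
\end{enumerate}
\end{theorem}

Since $\int_Kx_1>0$ for every proper cap, \eqref{main} gives $u\preceq U$ and $v\preceq V$. It also shows that the equality $\int_Ku^\sharp=\int_KU$ on a \emph{single} proper cap of a \emph{single} sphere forces $\A=0$. That is, the whole datum is then symmetric up to one common rotation.

\begin{remark}
The systems of \cite[Theorem 1]{GMP} correspond to $\kappa=0$, a constant $m_0<0$, a small $m_1\geq0$, and $m_2\leq0$. The exchange in the population model corresponds to $\kappa=1$ and $m_0=-1$. For $\kappa>0$, assumption \eqref{H} is necessary for the symmetrised system to have a non-negative solution $(U,V)$. To see this, test the equations for $(U,V/\sqrt\kappa)$ with the positive principal eigencouple of $Q_{\ba^\sharp}$.
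\end{remark}

We deduce a quantitative form of \cite[Proposition 1.2]{GMP}.

\begin{corollary}\label{C1}
For $f\in L^\infty(\B)$ and $g\in L^\infty(\Sp)$ there is $c=c(f^\sharp,g^\sharp)>0$ such that
\[
\Lambda_\B(f,g)-\Lambda_\B(f^\sharp,g^\sharp)\geq c\min_{R\in SO(d)}\big(\|f\circ R-f^\sharp\|_{L^1}+\|g\circ R-g^\sharp\|_{L^1}\big)^\gamma.
\]
\end{corollary}

The proof of Theorem \ref{T1} rests on one observation. A small multiple of $1+x\cdot y$ can be subtracted from the Robin Green function without destroying its positivity or its angular monotonicity. For the subtracted kernel, the loss in the rearrangement inequality is an explicit first moment. This moment selects the rotation and controls all six functions.

\subsubsection{The shape optimisation problem}

Fix $c_b\in\R$ and a bounded, radially non-increasing function $F$ on $\B$. For a measurable set $E$, let $E^*$ be the centred ball of the same volume. A triplet $(\Om,f,g)$, with $\Om$ bounded and Lipschitz and $f,g$ bounded, is \emph{admissible} if
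\[
|\Om|\leq|\B|,\qquad g\leq c_b,\qquad\int_Ef\leq\int_{E^*}F\quad\text{for all measurable }E\subset\Om.
\]
This covers constant growth rates. With $F=M\one_{\B_\rho}$, it also covers the usual constraints $0\leq f\leq M$ and $\int_\Om f\leq M|\B_\rho|$.

\begin{theorem}[Balls are the global minimisers]\label{T2}
Assume $F(0^+)>c_b$. Then $\lambda^*=\min_{0<r\leq1}\Lambda_{\B_r}(F,c_b)$ is attained, and every admissible triplet satisfies
\[
\Lambda_\Om(f,g)\geq\lambda^*.
\]
For connected $\Om$, equality holds exactly for the translates of the triplets $(\B_r,F,c_b)$ with $r$ an optimal radius. If $F$ is constant, the only optimal radius is $1$.
\end{theorem}

For disconnected sets, $\Lambda_\Om$ is the minimum over the components. Now put $\lambda(\Om)=\Lambda_\Om(-c_i,c_b)$. For $|\Om|=|\B|$, let $\alpha(\Om)=\min_x|\Om\triangle(x+\B)|/|\B|$ be the Fraenkel asymmetry.

\begin{theorem}[Sharp stability of the ball]\label{T3}
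Let $c_i<-c_b$ and $\varrho=\min\{1,|c_i+c_b|\}$. Let $\Om$ be a bounded Lipschitz open set with $|\Om|=|\B|$.
\begin{enumerate}
\item[(i)] We have $\lambda(\Om)-\lambda(\B)\geq c_d\,\varrho\,\alpha(\Om)^2$.
\item[(ii)] If $\B_{1/R}\subset\Om\subset\B_R$ and $x\cdot\nu\geq1/R$ a.e.\ on $\Sigma$, then
\[
\lambda(\Om)-\lambda(\B)\geq c_{d,R}\,\varrho\,\big(P(\Om)-P(\B)\big).
\]
\item[(iii)] If $\Om=\{r\omega:\omega\in\Sp,\ 0\leq r<1+h(\omega)\}$ has barycentre $0$ and $\|h\|_{W^{1,\infty}(\Sp)}\leq\e_d$, then
\[
\lambda(\Om)-\lambda(\B)\geq c_d\,\varrho\,\|h\|_{W^{1,2}(\Sp)}^2.
\]
\end{enumerate}
The positive constants depend only on their indices. The exponents and the factor $\varrho$ are optimal.
\end{theorem}

If $c_i=-c_b$, then $\lambda(\Om)=c_i$ for every $\Om$. Together with \cite[Theorem 3]{GMP}, Theorem \ref{T3} therefore settles the minimisation of $\lambda$ at fixed volume for all parameters. Remark \ref{hess} gives the consequence for the shape Hessian. We do not treat the maximisation of $\lambda$, nor a mass constraint on $g$ in Theorem \ref{T2}.

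\subsection{Bibliographical references}\leavevmode

\textbf{Talenti inequalities and their stability.}
The scalar Robin comparison for cap symmetrisation is due to Langford \cite{L}, and its rigidity to \cite{GMP}, from which we also borrow the idea of treating potentials by iteration. Stability has been studied for comparisons based on Schwarz symmetrisation: see \cite{ABMP,AL,ALM} for Talenti's original inequality and \cite{ABCMP} for Robin conditions. We know of no earlier stability estimate for the cap comparison, even for a scalar equation. Sharpened rearrangement inequalities for convolutions are proved in \cite{C,O}, and a moment is used as an intermediate deficit for interaction energies in \cite{YY}. Lemma \ref{green} adapts the proof of the uniform Hopf lemma in \cite{BC}. Lemma \ref{bath} is a quantitative bathtub principle of a familiar kind, compare \cite{Le}.

\textbf{Shape optimisation with boundary terms.}
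Optimality of the disc was observed numerically in \cite{BGT}. We eliminate the surface unknown and obtain a Robin problem whose parameter depends on the eigenvalue. Kennedy \cite{K} used a reduction of this type for Wentzell conditions. After this step, the bare minimality of the ball for constant rates follows from the inequality of Bossel \cite{Bo} and Daners \cite{D}. For Theorems \ref{T2} and \ref{T3} we use an integrated form of their level-set method. That method also leads to an optimisation over radii in thermal insulation \cite{BNNT}.

For the Robin eigenvalue, quadratic stability and a lower bound in terms of the perimeter and the infimum of the eigenfunction are due to Bucur, Ferone, Nitsch \& Trombetti \cite{BFNT}; see also \cite{ABCMP,NTV}. We give a direct argument because we need the dependence on the Robin parameter.

\textbf{Structure of the paper.}
Section \ref{S2} contains the proofs of Theorem \ref{T1} and Corollary \ref{C1}. Section \ref{S3}, which is independent of it, contains those of Theorems \ref{T2} and \ref{T3}.

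\section{Optimal control and Talenti comparison principles}\label{S2}

\subsection{Preliminary material}

We use three classical inequalities. Here $\phi$, $a$, $h$ are bounded and non-negative.
\begin{itemize}
\item Hardy--Littlewood: $\int\phi ah\leq\int\phi^\sharp a^\sharp h^\sharp$ on each sphere. With two factors, no sign condition is needed.
\item P\'olya--Szeg\H{o}: cap symmetrisation does not increase the Dirichlet integral on $\Sp$ or on $\B$.
\item Baernstein--Taylor \cite{BT}: call a kernel $k\geq0$ on $\Sp_r\times\Sp_s$ \emph{monotone} if it is a non-decreasing function of $x\cdot y$. Then $\iint k(x,y)\phi(x)h(y)\leq\iint k(x,y)\phi^\sharp(x)h^\sharp(y)$.
\end{itemize}
For symmetric $H$, the Hardy--Littlewood inequality and the layer-cake formula give
\begin{equation}\label{dual}
h\preceq H\iff\int\phi h\leq\int\phi^\sharp H\quad\text{for all bounded }\phi\geq0.
\end{equation}

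\begin{lemma}\label{calc}
Let $0\leq h\preceq H$ and $0\leq h'\preceq H'$, with $H,H'\geq0$ symmetric. Let $a\geq0$ be bounded and let $k$ be an integrable monotone kernel, with integral operator $\mathsf k$. Then
\[
h+h'\preceq H+H',\qquad ah\preceq a^\sharp H,\qquad\mathsf kh\preceq\mathsf kH,
\]
and the three right-hand sides are symmetric.
\end{lemma}

\begin{proof}
The first two assertions follow from \eqref{dual} and Hardy--Littlewood. Let $x\neq x'$ lie on the same sphere, with $x_1\geq x_1'$, and let $y\mapsto y'$ be the reflection exchanging them. Then
\[
\mathsf kH(x)-\mathsf kH(x')=\int_{\{y\cdot(x-x')>0\}}\big(k(x,y)-k(x',y)\big)\big(H(y)-H(y')\big)\geq0,
\]
so $\mathsf kH$ is symmetric. The same holds for $\mathsf k^T\phi^\sharp$ when $\phi\geq0$. Hence
$\int\phi\,\mathsf kh\leq\int(\mathsf k^T\phi^\sharp)h^\sharp\leq\int\phi^\sharp\,\mathsf kH$.
\end{proof}

For $k$ defined on $\Sp$ or on $\B$, set $\mathcal D(k)=\int x_1(k^\sharp-k)$.

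\begin{lemma}\label{bath}
If $|k|\leq L$, then $\mathcal D(k)\geq c(d,L)\,\|k-k^\sharp\|_{L^1}^\gamma$.
\end{lemma}

\begin{proof}
Let first $k=\one_E$ on $\Sp$, with $k^\sharp=\one_{\{x_1>t\}}$, and let $Z=E\triangle\{x_1>t\}$. Then $\mathcal D(k)=\int_Z|x_1-t|$. The distribution of $x_1$ on $\Sp$ has density proportional to $(1-x_1^2)^{(d-3)/2}$, so
\[
\sigma(\{|x_1-t|<\tau\})\leq C\tau^{1/(\gamma-1)}.
\]
Choosing $\tau$ so that the right-hand side equals $\sigma(Z)/2$ gives $\mathcal D(k)\geq c\,\sigma(Z)^\gamma$. For general $k$ on $\Sp$, integrate over the level sets and use Jensen's inequality on $(-L,L)$.

On $\B$, put $n(r)=\|(k-k^\sharp)(r\,\cdot)\|_{L^1(\Sp)}$. Since $d\leq\gamma(d-1)$,
\[
\mathcal D(k)\geq c\int_0^1r^dn^\gamma\,dr\geq c\int_0^1(r^{d-1}n)^\gamma\,dr\geq c\,\|k-k^\sharp\|_{L^1(\B)}^\gamma.\qedhere
\]
\end{proof}

\subsection{Splitting the Green function}

Fix $T=L+1$. Let $\mu$ be the sum of Lebesgue measure on $\B$ and of $\sigma$ on $\Sp$. An element of $L^\infty(\mu)$ thus consists of a function on $\B$ and a function on $\Sp$. Let $G$ be the Green function of $-\Delta+T$ with boundary operator $\partial_\nu+T$. Then $\mathsf Gh=\int G(\cdot,y)h(y)\,d\mu(y)$ solves
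\[
(-\Delta+T)\mathsf Gh=h\ \text{ in }\B,\qquad(\partial_\nu+T)\mathsf Gh=h\ \text{ on }\Sp.
\]
The function $G$ is continuous off the diagonal of $\overline\B\times\overline\B$ and satisfies $G(x,y)=G(y,x)$. It depends only on $|x|$, $|y|$ and $x\cdot y$.

On $\Sp$, let $\Gamma=(-\Delta_\Sigma+T)^{-1}$. Its kernel is bounded below by a positive constant. It is monotone, by the maximum principle on hemispheres. Also
\begin{equation}\label{Gam}
\Gamma1=\frac1T,\qquad\Gamma x_1=\frac{x_1}{T+d-1}.
\end{equation}

\begin{lemma}\label{green}
There is $\e=\e(d,T)>0$ such that $G\geq2\e$ and such that
\[
\widetilde G(x,y)=G(x,y)-\e(1+x\cdot y)
\]
is a monotone kernel on every $\Sp_r\times\Sp_s$, $0<r,s\leq1$.
\end{lemma}

\begin{proof}
Let $\bar y=(-y_1,y_2,\dots,y_d)$. It suffices to prove
\begin{equation}\label{two}
G(x,y)\geq2\e,\qquad G(x,y)-G(x,\bar y)\geq2\e\,x_1y_1\quad\text{for }x_1,y_1>0.
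\end{equation}
Indeed, the first bound gives $\widetilde G\geq0$. If $|y|=|y'|$ and $x\cdot y>x\cdot y'$, we may choose coordinates in which $y'=\bar y$ and $x_1,y_1>0$. Then $x\cdot y-x\cdot y'=2x_1y_1$, and the second bound gives $\widetilde G(x,y)\geq\widetilde G(x,y')$.

We prove the two bounds together. Let $(\mathcal O,\omega)$ be either $(\B,1)$ or $(\B\cap\{x_1>0\},x_1)$. Let $\mathsf S$ be the inverse of $-\Delta+T$ in $\mathcal O$, with the condition $\partial_\nu+T=0$ on $\Sp\cap\partial\mathcal O$ and the Dirichlet condition on the flat part, if there is one. By odd reflection, the kernels of these two operators are the left-hand sides in \eqref{two}. By continuity, it is enough to show that
\[
\mathsf Sh\geq c\,\omega\int_{\mathcal O}\omega h\qquad\text{for }0\leq h\in C_c^\infty(\mathcal O).
\]

Let $D$ be the ball of centre $e_1/4$ and radius $1/8$, and let $\zeta=\mathsf S\one_D$. The strong maximum principle and Hopf's lemma give $\zeta\geq c\,\omega$ in $\mathcal O\cap\overline{\B}_{1/2}$. For $N=d+T+1$, the function $\xi=\omega|x|^{-N}$ satisfies
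\[
\Delta\xi\geq N(N-d)\xi\geq T\xi\ \text{ in }\mathcal O\setminus\B_{1/2},\qquad\partial_\nu\xi+T\xi\leq(1-N+T)\xi\leq0\ \text{ on }\Sp\cap\partial\mathcal O.
\]
Comparison with a multiple of $\xi$ gives $\zeta\geq c\,\omega$ in all of $\mathcal O$. By the interior weak Harnack inequality and the symmetry of $\mathsf S$,
\[
\inf_D\mathsf Sh\geq c\int_D\mathsf Sh=c\int_{\mathcal O}\zeta h\geq c\int_{\mathcal O}\omega h.
\]
Finally, comparison in $\mathcal O\setminus\overline D$ gives $\mathsf Sh\geq(\inf_D\mathsf Sh)\,\zeta/\|\zeta\|_{L^\infty}$.
\end{proof}

In particular, $G$ itself is monotone.

\subsection{Proof of Theorem \ref{T1}}

\begin{proof}[Proof of solvability and of item (i)]
\textbf{Step 1: solvability.}
For Lipschitz $y,z$, the Hardy--Littlewood and P\'olya--Szeg\H{o} inequalities give $Q_\ba(y,z)\geq Q_{\ba^\sharp}(|y|^\sharp,|z|^\sharp)$. By \eqref{H}, compactness and density, both forms have a positive lowest eigenvalue and are coercive. If $\kappa>0$, then \eqref{sys} says that $(u,v/\sqrt\kappa)$ minimises
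\[
\tfrac12Q_\ba(y,z)-\int_\B fy-\int_\Sp\big(wy+\kappa^{-1/2}gz\big).
\]
The minimiser is unique. It is non-negative, since taking absolute values does not increase the functional. If $\kappa=0$, the same argument applies first to $v$ and then to $u$. Continuity follows from elliptic regularity.

\textbf{Step 2: comparison without remainder.}
Define $\mathsf f,b_1\in L^\infty(\mu)$ by $(\mathsf f,b_1)=(f,m_1+T)$ in $\B$ and $(\mathsf f,b_1)=(w,m_0+T)$ on $\Sp$. Set $b_2=m_2+T$, so that $b_1,b_2\geq1$. Extend $v$ by zero in $\B$. The system becomes
\begin{equation}\label{fix}
u=\mathsf Gh_1,\quad v=\Gamma h_2,\qquad h_1=\mathsf f+b_1u+v,\quad h_2=g+b_2v+\kappa u.
\end{equation}
Likewise $U=\mathsf GH_1$ and $V=\Gamma H_2$, with $H_1=\mathsf f^\sharp+b_1^\sharp U+V$ and $H_2=g^\sharp+b_2^\sharp V+\kappa U$.

Iterate the fixed-point map \eqref{fix} starting from $(0,0)$. The iterates increase and stay below $(u,v)$. Their limit solves \eqref{sys}, so it equals $(u,v)$. The same holds for $(U,V)$. By Lemma \ref{calc} and induction, the iterates for $\ba^\sharp$ are symmetric and dominate those for $\ba$ in the sense of $\preceq$. In the limit, $U$ and $V$ are symmetric and
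\begin{equation}\label{weak}
u\preceq U,\qquad v\preceq V,\qquad h_1\preceq H_1,\qquad h_2\preceq H_2,
\end{equation}
where the third relation holds on $\mu$-almost every sphere.

The lower bounds on the two kernels give $u\geq c\int h_1\,d\mu$ and $v\geq c\int_\Sp(g+\kappa u)$. Consequently
\begin{equation}\label{low}
\underline u:=\min u\geq c\big(\|f\|_{L^1}+\|w\|_{L^1}+\|g\|_{L^1}\big),\qquad\underline v:=\min v\geq c\big(\|g\|_{L^1}+\kappa\underline u\big).
\end{equation}
The same bounds hold for $U$ and $V$.

\textbf{Step 3: the remainder.}
Rotating $\ba$ rotates $(u,v)$ and leaves $\ba^\sharp$ and $\A$ unchanged. We may therefore assume that $\int x\,h_1\,d\mu$ is a non-negative multiple of $e_1$. Put
\[
\eta=\int(1+x_1)(H_1-h_1)\,d\mu.
\]
Let $\phi\geq0$ be bounded on $\Sp_r$, and let $\ell=\int_{\Sp_r}x_1\phi^\sharp$. By Hardy--Littlewood, $|\int x\phi|\leq\ell\leq\int\phi$. Write $G=\widetilde G+\e(1+x\cdot y)$. By Lemmas \ref{calc} and \ref{green}, the contribution of $\widetilde G$ to $\int\phi^\sharp U-\int\phi u$ is non-negative. Hence
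\begin{align*}
\int_{\Sp_r}\phi^\sharp U-\int_{\Sp_r}\phi u
&\geq\e\Big[\int\phi\int(H_1-h_1)\,d\mu+\ell\int x_1H_1\,d\mu-\int x\phi\cdot\int xh_1\,d\mu\Big]\\
&\geq\e\,\ell\,\eta,
\end{align*}
where we used $\int(H_1-h_1)\,d\mu\geq0$. Take for $\phi$ the indicator of a set of given measure on which $u$ is largest. This gives
\begin{equation}\label{rem}
u^\sharp+\e\eta\,x_1\preceq U,
\end{equation}
since $\eta\geq0$ by \eqref{dual} and \eqref{weak}.

Now let $\phi\geq0$ on $\Sp$. By Lemma \ref{calc}, the Baernstein--Taylor inequality, \eqref{rem} and \eqref{Gam},
\[
\int\phi v\leq\int(\Gamma\phi^\sharp)\big(g^\sharp+b_2^\sharp V+\kappa u^\sharp\big)\leq\int\phi^\sharp V-\frac{\kappa\e\eta}{T+d-1}\int x_1\phi^\sharp.
\]
Both inequalities in \eqref{main} will therefore follow from $\eta\geq c\A^\gamma$.

\textbf{Step 4: $\eta$ controls the asymmetry.}
The function $\chi=1+x_1$ is symmetric and non-negative. On $\mu$-almost every sphere,
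\[
\int\chi b_1(u-\underline u)\leq\int\chi b_1^\sharp(u^\sharp-\underline u)\leq\int\chi b_1^\sharp(U-\underline u).
\]
Hence $\int\chi(b_1^\sharp U-b_1u)\,d\mu\geq\underline u\,(\mathcal D(m_0)+\mathcal D(m_1))$, and so
\[
\eta\geq\mathcal D(f)+\mathcal D(w)+\underline u\big(\mathcal D(m_0)+\mathcal D(m_1)\big)+\int_\Sp\chi(V-v).
\]
By \eqref{Gam}, the inequality $\int(H_2-h_2)\geq0$, and the same argument applied to $b_2v$,
\[
\int_\Sp\chi(V-v)=\int_\Sp(\Gamma\chi)(H_2-h_2)\geq\frac{\int_\Sp\chi(H_2-h_2)}{T+d-1}\geq\frac{\mathcal D(g)+\underline v\,\mathcal D(m_2)}{T+d-1}.
\]
Lemma \ref{bath} and \eqref{low} now give $\eta\geq c\A^\gamma$.
\end{proof}

\begin{proof}[Proof of items (ii) and (iii)]
Constants may now depend on $p$, $\kappa$ and $\ba^\sharp$. If all the functions entering $\A$ are radial, then $\A=0$ and \eqref{Lp} follows from $u\preceq U$. Assume that they are not. We claim that
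\[
\tau:=\int x_1H_1\,d\mu>0.
\]
A symmetric function has a non-negative first moment $\int x_1(\cdot)$, which is positive unless the function is radial. The function $H_1$ is the sum of the symmetric functions $\mathsf f^\sharp$, $b_1^\sharp U$ and $V$, and $U>0$. This proves the claim if one of $f,w,m_0,m_1$ is not radial. Otherwise $V>0$ and $H_2$ is not constant, so $\int x_1V>0$ by \eqref{Gam}.

By Lemmas \ref{calc} and \ref{green}, the function $U-\e\tau x_1$ is symmetric. Thus
\begin{equation}\label{tilt}
U(x)-U(\bar x)\geq2\e\tau\,x_1\qquad\text{for }x_1>0.
\end{equation}

\textbf{Case $1<p<\infty$.}
Set $\Theta=p\int_0^1(tU+(1-t)u^\sharp)^{p-1}dt$. This function is symmetric and positive. By \eqref{weak} and \eqref{low}, $u$ and $U$ take their values in a fixed compact subinterval of $(0,\infty)$. So \eqref{tilt} gives $\Theta(x)-\Theta(\bar x)\geq c\,x_1$ for $x_1>0$. By \eqref{main},
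\[
\int_\B(U^p-u^p)=\int_\B\Theta\,(U-u^\sharp)\geq c\A^\gamma\int_\B x_1\Theta\geq c\A^\gamma,
\]
which implies \eqref{Lp}.

\textbf{Case $p=\infty$.}
Shrinking the caps in \eqref{main} gives $\max_{\Sp_r}u\leq U(re_1)-c\,r\A^\gamma$. The function $U$ is $C^1$ in $\B$, and $\partial_1U(0)>0$ by \eqref{tilt}. Hence $U\leq\max U-c$ on some ball $\B_{r_0}$. Since $\A$ is bounded in terms of $L$, we obtain \eqref{Lp} by treating $r<r_0$ and $r\geq r_0$ separately.

\textbf{Case $p=1$.}
The function $\mathsf G\one_\B$ is radial and bounded below by a positive constant. The function $H_1-h_1$ has non-negative integral on $\mu$-almost every sphere. Using \eqref{Gam}, Hardy--Littlewood and \eqref{main}, we obtain
\begin{align*}
\int_\B(U-u)&=\int(\mathsf G\one_\B)(H_1-h_1)\,d\mu\geq c\int(H_1-h_1)\,d\mu\\
&\geq c\int b_1^\sharp(U-u^\sharp)\,d\mu+\frac cT\int_\Sp b_2^\sharp(V-v^\sharp)
\geq c\A^\gamma\Big(\int x_1b_1^\sharp\,d\mu+\kappa\int_\Sp x_1b_2^\sharp\Big).
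\end{align*}
The last bracket is positive unless $m_0$, $m_1$ and $\kappa m_2$ are all radial. If they are, averaging \eqref{sys} over rotations shows that the spherical means of $u$ depend on $f$ only through its spherical means. (When $\kappa=0$, note that $v$ does not depend on $f$.)
\end{proof}

\begin{proof}[Proof of item (iv)]
Take $\kappa=0$, $g=m_1=0$, $m_2=-1$, $m_0=x_1-2$, and $w=M$ a large constant. Let $f^\sharp$ be the indicator of a subset of the shell $A=\{1/4<|x|<1/2\}$, and let $f$ be a rearrangement of $f^\sharp$ on spheres. Since
\[
\|f^\sharp\circ R-f^\sharp\|_{L^1}\leq C|Re_1-e_1|\leq C\|m_0\circ R-m_0\|_{L^1},
\]
the triangle inequality gives $\A\geq c\|f-f^\sharp\|_{L^1}$. By convexity of the norm and duality,
\[
\|U\|_{L^p}-\|u\|_{L^p}\leq\int_Aq\,(f^\sharp-f).
\]
For $p<\infty$, the function $q$ solves $-\Delta q=(U/\|U\|_{L^p})^{p-1}$ with $\partial_\nu q=m_0q$. For $p=\infty$, it is the Green function of this problem with pole at a maximum point of $U$ on the $x_1$-axis. This point lies outside $\overline A$ for large $M$, because $U/M$ tends uniformly to a non-constant harmonic function. In all cases $q$ is $C^2$ on $\overline A$, depends only on $(|x|,x_1)$, and is determined by $\ba^\sharp$.

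If $d\geq3$, let $f^\sharp=\one_{A\cap\{x_1>0\}}$. Obtain $f$ by replacing the part $\{0<x_1<t|x|\}$ with its reflection in $\{x_1=0\}$. Then $\A\geq ct$, while the deficit is at most $Ct^2$.

If $d=2$, let $\vartheta\in(-\pi,\pi]$ be the polar angle. Choose disjoint centred annuli $A_n\subset A$, $n\geq1$, with areas proportional to $n^{-2}$. Let $f^\sharp$ be the indicator of $\bigcup_nA_n\cap\{|\vartheta|<2^{-n}\}$. Obtain $f$ by replacing the $n$-th piece with $A_n\cap\{2^{-n}<|\vartheta|<2^{1-n}\}$. Then $\A\geq c\,n^{-2}2^{-n}$. Since $q$ is even in $\vartheta$, the deficit is at most $Cn^{-2}2^{-3n}$.

Letting $t\to0$ or $n\to\infty$ rules out every exponent below $\gamma$ in \eqref{Lp}. A smaller exponent in \eqref{main} would give a smaller one in \eqref{Lp}, by the proof of (ii).
\end{proof}

\subsection{Proof of Corollary \ref{C1}}

\begin{proof}
We may assume that $f$ or $g$ is not radial. Write $\Lambda$ and $\Lambda^\sharp$ for the two eigenvalues, and set $M=1+\|f\|_{L^\infty}+\|g\|_{L^\infty}$. Both $\Lambda+M$ and $\Lambda^\sharp+M$ lie in $[1,2M]$.

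Let $(u,v)$ be the positive eigencouple of $(f,g)$, normalised by $\max\{\max u,\max v\}=1$. It solves \eqref{sys} with $\kappa=1$, $m_0=-1$, $m_1=f-M$, $m_2=g-1-M$ and sources $(\Lambda+M)u$, $0$, $(\Lambda+M)v$. Assumption \eqref{H} holds. Elliptic estimates bound a H\"older norm of $(u,v)$ in terms of $d$ and $M$, so the mass of the sources is bounded below. Thus \eqref{main} holds with $c=c(d,M)$.

Let $(\Phi,\Psi)$ be a positive eigencouple of $(f^\sharp,g^\sharp)$. It is symmetric, by the simplicity of $\Lambda^\sharp$ and the rearrangement inequalities. It solves a symmetrised system of the same form, so \eqref{tilt} gives $\int_\B x_1\Phi>0$. Set $I=\int_\B u^\sharp\Phi+\int_\Sp v^\sharp\Psi$, so that $0<I\leq C$. Testing the system for $(U,V)$ with $(\Phi,\Psi)$ yields
\[
(\Lambda+M)I=(\Lambda^\sharp+M)\Big(\int_\B U\Phi+\int_\Sp V\Psi\Big)\geq(\Lambda^\sharp+M)\Big(I+c\A^\gamma\int_\B x_1\Phi\Big).
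\]
Hence $\Lambda-\Lambda^\sharp\geq c\A^\gamma$, and $\A$ is at least the minimum in the statement.
\end{proof}

\section{Spectral shape optimisation}\label{S3}

\subsection{Preliminary estimates}

For $\lambda<-c_b$, put $s=-c_b-\lambda>0$ and $\beta=s/(1+s)\in(0,1)$. Completing the square in $v$ gives
\begin{equation}\label{square}
\mathcal Q(u,v)-\lambda\Big(\int_\Om u^2+\int_\Sigma v^2\Big)
=\mathcal R(u)+\int_\Sigma\Big[|\nabla_\Sigma v|^2+(1+s)\Big(v-\frac u{1+s}\Big)^2+(c_b-g)v^2\Big],
\end{equation}
where
\[
\mathcal R(u)=\int_\Om\big(|\nabla u|^2-(f+\lambda)u^2\big)+\beta\int_\Sigma u^2.
\]

Assume $F(0^+)>c_b$. The map $r\mapsto\Lambda_{\B_r}(F,c_b)$ is continuous on $(0,1]$, as one sees by rescaling to $\B$. For small $r$ it is less than $-c_b$, by testing with equal constants. Its lower limit as $r\to0$ is at least $-c_b$. This follows from \eqref{square}, because the first Robin eigenvalue of $\B_r$ tends to infinity for fixed $\beta>0$. So the minimum $\lambda^*$ is attained, and $\lambda^*<-c_b$.

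From now on, $s$, $\beta$ and $\mathcal R$ correspond to $\lambda=\lambda^*$. Let $Y$ be the radial $C^{1,1}$ solution of $-\Delta Y=(F+\lambda^*)Y$ in $\B$ with $Y(0)=1$.

\begin{lemma}\label{radial}
The function $Y$ is positive on $[0,1]$, and $\psi=-Y'/Y$ satisfies $\psi\leq\beta$. If $\psi(r)=\beta$, then $r$ is an optimal radius. Moreover, with $\psi_+=\max\{\psi,0\}$,
\begin{equation}\label{ric}
\int_{\B_r}\big(F+\lambda^*+\psi_+^2\big)\leq\psi_+(r)P(\B_r)\qquad(0<r\leq1).
\end{equation}
If $\psi(r)>0$, then $\psi>0$ on $(0,r]$ and \eqref{ric} is an equality.
\end{lemma}

\begin{proof}
Apply \eqref{square} to the triplet $(\B_r,F,c_b)$ and the couple $(Y,Y(r)/(1+s))$. The left-hand side is non-negative by definition of $\lambda^*$, so
\[
0\leq\mathcal R(Y)=P(\B_r)\,Y(r)\big(Y'(r)+\beta Y(r)\big).
\]
Thus $Y'\geq-\beta Y$ as long as $Y>0$, which gives $Y\geq e^{-\beta r}$ and $\psi\leq\beta$. If $\psi(r)=\beta$, this couple has Rayleigh quotient $\lambda^*$.

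We have $(r^{d-1}\psi)'=r^{d-1}(F+\lambda^*+\psi^2)$. Hence \eqref{ric} is an equality as long as $\psi$ stays positive. Also
\[
r^{d-1}\psi Y=\int_0^r(F+\lambda^*)Y\,t^{d-1}dt,
\]
and $F$ is non-increasing. So $\{\psi>0\}$ is an interval starting at $0$, possibly empty. Beyond its endpoint, $\psi_+=0$ and $F+\lambda^*\leq0$, so \eqref{ric} persists.
\end{proof}

\begin{lemma}\label{level}
Let $(\Om,f,g)$ be admissible and let $0\leq u\in W^{1,2}(\Om)$. Set $\Om_t=\{u>t\}$, define $r_t$ by $\Om_t^*=\B_{r_t}$, and let $e(t)=\sigma(\Sigma\cap\{u>t\})$, in the sense of traces. Then
\begin{equation}\label{key}
\mathcal R(u)\geq\int_0^\infty2t\Big[\psi_+(r_t)\big(P(\Om_t)-P(\B_{r_t})\big)+\big(\beta-\psi_+(r_t)\big)e(t)\Big]dt.
\end{equation}
Both terms in the bracket are non-negative.
\end{lemma}

\begin{proof}
For almost every $t>0$ we have $P(\Om_t)=P(\Om_t;\Om)+e(t)$. Set $\varphi(t)=0$ at the countably many $t$ with $|\{u=t\}|>0$, and $\varphi(t)=\psi_+(r_t)$ elsewhere. From $|\nabla u|^2\geq2\varphi(u)u|\nabla u|-\varphi(u)^2u^2$ and the coarea and layer-cake formulae,
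\[
\mathcal R(u)\geq\int_0^\infty2t\Big[\psi_+(r_t)P(\Om_t;\Om)+\beta e(t)-\int_{\Om_t}\big(f+\lambda^*+\varphi(u)^2\big)\Big]dt.
\]
The Schwarz rearrangement $u^*$ satisfies $\varphi(u^*(x))\leq\psi_+(|x|)$, because $r_{u^*(x)}=|x|$ whenever the level $u^*(x)$ has measure zero. By equimeasurability, admissibility and \eqref{ric}, the inner integral is at most $\psi_+(r_t)P(\B_{r_t})$. This proves \eqref{key}. The signs follow from the isoperimetric inequality and from $\psi\leq\beta$.
\end{proof}

\subsection{Global minimality (Proof of Theorem \ref{T2})}

\begin{proof}
\textbf{Step 1: the inequality.}
Let $(u,v)$ be a non-negative eigencouple of an admissible triplet. By Lemma \ref{level}, all the terms on the right of \eqref{square} are non-negative. Hence $\Lambda_\Om(f,g)\geq\lambda^*$.

\textbf{Step 2: equality forces a ball.}
Suppose that $\Om$ is connected and that equality holds. Then all these terms vanish. In particular, $v=u/(1+s)$ on $\Sigma$, so $u\not\equiv0$, and $u>0$ in $\Om$ by the strong maximum principle.

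The trace of $u$ is not zero. Otherwise $v=0$ and $\partial_\nu u=0$ weakly, so the zero extension of $u$ would solve $-\Delta u=(f+\lambda^*)u$ in $\R^d$. This contradicts the strong maximum principle.

Hence $e(t)>0$ for small $t$. By \eqref{key}, for almost every small $t$ we have $\psi(r_t)=\beta$, and $\Om_t$ is a ball up to a null set. Letting $t\to0$, we find that $\Om=\B_r$ after a translation, with $\psi(r)=\beta$. By Lemma \ref{radial}, $r$ is optimal and $\psi>0$ on $(0,r]$.

\textbf{Step 3: identification of $f$ and $g$.}
Since $\nabla_\Sigma v=0$, the function $v$ is a positive constant. Therefore $g=c_b$, and the trace of $u$ is a constant $u_0>0$. For almost every $t<u_0$, \eqref{key} gives
\[
P(\B_{r_t})=P(\Om_t)\geq e(t)=P(\B_r).
\]
Thus $u\geq u_0$. Admissibility gives $\int fu^2\leq\int F(u^*)^2$. Write $\mathcal R_F$ for the form $\mathcal R$ with potential $F$. Lemma \ref{level} and the P\'olya--Szeg\H{o} inequality for $u-u_0$ give
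\[
0\leq\mathcal R_F(u^*)\leq\mathcal R(u)=0.
\]
So $u^*$ minimises $\mathcal R_F$ and is a multiple of $Y$, and equality holds in the P\'olya--Szeg\H{o} inequality. By the theorem of Brothers and Ziemer \cite{BZ}, a compactly supported function achieving this equality is a translate of its rearrangement, provided that the latter has non-zero gradient almost everywhere on its support. Here $Y'<0$ on $(0,r]$. Hence $u=u^*$, and the equations for $u$ and $Y$ give $f=F$.

\textbf{Step 4: constant $F$.}
Put $\bar\lambda=F+\lambda^*$. By Step 2, $\psi(r)=\beta>0$ at every optimal radius, so $\bar\lambda>0$. Let $j_n$ be the positive zeros of the Bessel function $J_{d/2-1}$. Then $Y(r)=\prod_n(1-\bar\lambda r^2/j_n^2)$, with $\bar\lambda<j_1^2$ since $Y>0$. Thus
\begin{equation}\label{bessel}
\frac{\psi(r)}r=\sum_{n\geq1}\frac{2\bar\lambda}{j_n^2-\bar\lambda r^2}
\end{equation}
is positive and increasing. As $\psi\leq\beta$ on $[0,1]$, the only optimal radius is $1$.
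\end{proof}

\subsection{Stability of the ball (Proof of Theorem \ref{T3})}

\begin{proof}
Here $F=-c_i$, $\lambda^*=\lambda(\B)$ and $\psi(1)=\beta$. Constants depend only on $d$, and also on $R$ in Step 4.

\textbf{Step 1: the radial profile.}
The equality in \eqref{ric} at $r=1$ gives $\bar\lambda\leq d\beta\leq\bar\lambda+\beta^2$. At a general radius it gives $\psi(r)\geq\bar\lambda r/d$. Together with \eqref{bessel}, this yields
\begin{equation}\label{psi}
\tfrac12\beta r\leq\psi(r)\leq\beta r.
\end{equation}
Moreover $s+\bar\lambda=|c_i+c_b|$ and $0<\bar\lambda\leq ds$. Hence
\begin{equation}\label{beta}
\frac\varrho{d+2}\leq\beta\leq\varrho.
\end{equation}

\textbf{Step 2: a lower bound on the trace.}
Let $\delta=\lambda(\Om)-\lambda(\B)$, and let $(u,v)$ be a non-negative normalised eigencouple of $\Om$. By \eqref{square} and Lemma \ref{level},
\begin{equation}\label{del}
0\leq\mathcal R(u)\leq\delta,\qquad\int_\Sigma v^2\leq2\int_\Sigma u^2+2\delta.
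\end{equation}
Let $\lambda^R_b$ be the first Robin eigenvalue of $\B$ with parameter $b$. Then $\bar\lambda=\lambda^R_\beta<\lambda^R_1<\lambda^R_2$. The Bossel--Daners inequality \cite{Bo,D} and \eqref{del} give
\[
\lambda^R_2\int_\Om u^2\leq\int_\Om|\nabla u|^2+2\int_\Sigma u^2\leq\lambda^R_1\int_\Om u^2+\delta+2\int_\Sigma u^2.
\]
Consequently $1=\int_\Om u^2+\int_\Sigma v^2\leq C(\delta+\int_\Sigma u^2)$. So there is $\delta_0=\delta_0(d)\in(0,1)$ such that
\begin{equation}\label{trace}
\delta\leq\delta_0\quad\Longrightarrow\quad\int_\Sigma u^2\geq\delta_0.
\end{equation}
If $\delta>\delta_0$, then (i) and (ii) are immediate. Indeed $\alpha(\Om)\leq2$, and in (ii) we have $P(\Om)\leq R\int_\Sigma x\cdot\nu=Rd|\B|$. We assume $\delta\leq\delta_0$ in Steps 3 and 4.

\textbf{Step 3: proof of (i).}
Write $\alpha=\alpha(\Om)$. We claim that for almost every $t>0$,
\begin{equation}\label{pt}
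r_t\big(P(\Om_t)-P(\B_{r_t})\big)+(1-r_t)e(t)\geq c\,\alpha^2e(t).
\end{equation}
This is clear if $1-r_t\geq\alpha/(4d)$. Otherwise $r_t\geq3/4$ and
\[
|\Om\setminus\Om_t|=|\B\setminus\B_{r_t}|\leq\alpha|\B|/4.
\]
By the triangle inequality, the Fraenkel asymmetry of $\Om_t$ is then at least $\alpha/2$. The quantitative isoperimetric inequality \cite{FMP} states that $P(E)\geq(1+c_d\,\alpha(E)^2)P(E^*)$, where $\alpha(E)$ is normalised by $|E|$. It gives
\[
P(\Om_t)-P(\B_{r_t})\geq c\,\alpha^2P(\Om_t)\geq c\,\alpha^2e(t),
\]
which proves \eqref{pt}. Combining \eqref{key}, \eqref{psi} and \eqref{pt}, we get
\[
\delta\geq c\beta\alpha^2\int_0^\infty2t\,e(t)\,dt=c\beta\alpha^2\int_\Sigma u^2.
\]
Now (i) follows from \eqref{beta} and \eqref{trace}.

\textbf{Step 4: proof of (ii).}
Keeping only the levels $t<\inf_\Om u$ in \eqref{key} gives
\[
\delta\geq\beta\,(\inf_\Om u)^2\big(P(\Om)-P(\B)\big).
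\]
It remains to show that $\inf_\Om u\geq c$.

We first bound $\|u\|_{L^1}$ from below. We have $\|u\|_{L^2}\leq1$, and $\|\nabla u\|_{L^2}^2\leq d+1$ by \eqref{del}. The divergence theorem for $xu^2$ gives
\[
\frac1R\int_\Sigma u^2\leq d\|u\|_{L^2}^2+2R\|u\|_{L^2}\|\nabla u\|_{L^2}.
\]
Hence $\int_\Sigma u^2\leq C$ and, by \eqref{trace}, $\|u\|_{L^2}\geq c$. The Sobolev inequality in $BV(\R^d)$, applied to $u^2\one_\Om$, bounds $u$ in $L^{2d/(d-1)}(\Om)$. By interpolation, $\|u\|_{L^1(\Om)}\geq c$.

Next, $u$ satisfies $-\Delta u=(\bar\lambda+\delta)u\geq0$ and $\partial_\nu u+u=v\geq0$ weakly. Set $\rho=1/(4R)$ and $\zeta=e^{-N|x|^2}$. Choose $N=N(d,R)$ so large that $\Delta\zeta\geq\zeta$ outside $\B_\rho$ and $\partial_\nu\zeta+\zeta\leq0$ on $\Sigma$. Testing with $\zeta$ and integrating by parts gives $\int_\Om u\Delta\zeta\leq0$, and so
\[
\int_\Om u\leq C\int_{\B_\rho}u\leq C\inf_{\B_\rho}u.
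\]
The last step is the mean value inequality for the superharmonic function $u$ on balls of radius $2\rho$. Finally, comparison in $\Om\setminus\overline\B_\rho$ gives $u\geq(\inf_{\B_\rho}u)\,\zeta\geq c$.

\textbf{Step 5: proof of (iii), and optimality.}
For small $\e_d$, the sets in (iii) satisfy the assumptions of (ii) with $R=2$. Fuglede's theorem \cite{F} gives $P(\Om)-P(\B)\geq c_d\|h\|_{W^{1,2}(\Sp)}^2$ for these sets. This proves (iii).

For optimality, let $A_t=\operatorname{diag}(e^t,e^{-t},1,\dots,1)$ and $\Om=A_t\B$, with $t>0$ small. Test \eqref{square} with $(Y\circ A_t^{-1},Y(1)/(1+s))$. Since $\int_\B|\nabla Y|^2+\beta\int_\Sp Y^2=\bar\lambda\int_\B Y^2$, we get
\[
\delta\int_\B Y^2\leq\Big(\frac{\operatorname{tr}A_t^{-2}}d-1\Big)\int_\B|\nabla Y|^2+\beta Y(1)^2\big(P(\Om)-P(\B)\big)\leq Ct^2\bar\lambda\int_\B Y^2.
\]
Thus $\delta\leq C\varrho\,t^2$. On the other hand, $\alpha(\Om)^2$, $P(\Om)-P(\B)$ and $\|h\|_{W^{1,2}}^2$ are all comparable to $t^2$.
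\end{proof}

\begin{remark}[The second-order condition]\label{hess}
By \cite{GMP}, $\lambda$ is twice shape differentiable, and $\B$ is a critical point of a Lagrangian $\mathcal L=\lambda-\mathrm{const}\cdot\mathrm{Vol}$. Let $\theta$ be a $C^{2,\eta}$ vector field, $0<\eta<1$, whose normal component $h=\theta\cdot\nu$ has zero mean on $\Sp$. Apply Theorem \ref{T3}(ii) to $(\mathrm{Id}+t\theta)(\B)$, dilated by a factor $1+O(t^2)$ to restore the volume, and let $t\to0$. The second variation of the perimeter gives
\[
\mathcal L''(\B)\cdot(\theta,\theta)\geq c_d\,\varrho\int_\Sp\big(|\nabla_\Sigma h|^2-(d-1)h^2\big).
\]
The right-hand side controls $\varrho\|h\|_{W^{1,2}}^2$ when $h$ is orthogonal to $x_1,\dots,x_d$. These modes must be excluded, also in \cite[Theorem 4(2)]{GMP}, because $\lambda$ is invariant under translations. The second-order condition therefore holds for all $d\geq2$ and all $c_i<-c_b$.
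\end{remark}

\end{document}
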